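\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\dx}{\,\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Kinetic diffusion equations with $p$-growth]{Kinetic Diffusion Equations with $p$-Growth:\\ Sharp Local Boundedness and Discontinuous Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all weak solutions to kinetic diffusion equations with $p$-growth are locally bounded if and only if $\frac{2d}{d+1}\le p\le 2+\frac2d$. For every other $p>1$, the kinetic $p$-Laplace equation itself has unbounded solutions, and we find the exact integrability that restores boundedness. We also construct bounded discontinuous solutions to equations with measurable coefficients, for $p<2$ in every dimension and for $p>2$ in every dimension $d\ge2$.
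\end{abstract}
\maketitle

\section{Introduction}

Let $p\in(1,\infty)$ and write $Y=\partial_t+v\cdot\nabla_x$ for the transport field on $\R\times\R^d\times\R^d$. This paper concerns the equation
\begin{equation}\label{eq:main}
Yf=\nabla_v\cdot A(t,x,v,f,\nabla_vf),
\end{equation}
where $A$ is a Carath\'eodory vector field with
\begin{equation}\label{eq:growth}
A(t,x,v,\eta,\xi)\cdot\xi\ge\lambda|\xi|^p,\qquad |A(t,x,v,\eta,\xi)|\le\Lambda|\xi|^{p-1}
\end{equation}
for constants $0<\lambda\le\Lambda$. The model case is the kinetic $p$-Laplace equation
\begin{equation}\label{eq:model}
Yf=\nabla_v\cdot\bigl(|\nabla_vf|^{p-2}\nabla_vf\bigr).
\end{equation}

For linear equations, local boundedness goes back to Pascucci and Polidoro \cite{PP}, and H\"older continuity was proved in \cite{WZ,GIMV}. Nonlinear equations with $p=2$ are treated in \cite{GN}. For $p\ne2$, Dietert, Niebel and Zacher \cite[Theorem 1.1]{DNZ} proved that nonnegative weak subsolutions are locally bounded if
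\[
2-\frac2{3d+2}<p<2+\frac2d .
\]
To our knowledge this is the best range in the literature. It comes from a global Gagliardo--Nirenberg inequality, and both \cite{DNZ} and its nonlocal counterpart \cite{N} suggest that local arguments might relax the restriction.

Our main result gives the exact range.

\begin{theorem}\label{thm:range}
Let $d\ge1$ and $p\in(1,\infty)$.
\begin{enumerate}
\item If $\frac{2d}{d+1}\le p\le2+\frac2d$, then weak subsolutions to \eqref{eq:main} are locally bounded from above, and weak solutions are locally bounded.
\item Otherwise, \eqref{eq:model} has a nonnegative weak solution that is not locally bounded.
\end{enumerate}
\end{theorem}

For $d=1,2,3$, the intervals $(\frac85,4)$, $(\frac74,3)$, $(\frac{20}{11},\frac83)$ of \cite{DNZ} thus become $(1,4]$, $[\frac43,3]$, $[\frac32,\frac83]$.

Theorem~\ref{thm:range} is a consequence of a criterion that holds for every $p$. Set
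\[
r_*:=\max\Bigl\{\frac{2d(2-p)}p,\ (d+1)(p-2)\Bigr\},
\]
and let $Q_R:=\{-R^p<t<0,\ |x-tv|<R^{1+p},\ |v|<R\}$ be the kinetic cylinder used in \cite{DNZ}.

\begin{theorem}\label{thm:criterion}
Let $d\ge1$ and $p\in(1,\infty)$.
\begin{enumerate}
\item Let $\max\{2,p,r_*\}\le r<\infty$. There is $\varepsilon_0=\varepsilon_0(d,p,r,\lambda,\Lambda)>0$ such that, for every weak subsolution $f$ to \eqref{eq:main} near $\overline{Q_2}$ and every $K\ge1$,
\[
\int_{Q_2}(f-K)_+^r\le\varepsilon_0K^{r-r_*}\quad\Longrightarrow\quad \esssup_{Q_1}f\le2K.
\]
Moreover, every weak subsolution with $f_+\in L^r_\loc$ is locally bounded from above.
\item If $r_*>\max\{2,p\}$, then \eqref{eq:model} has a nonnegative weak solution that belongs to $L^r_\loc$ for all $r<r_*$ and is not locally bounded.
\end{enumerate}
\end{theorem}

Weak subsolutions belong to $L_\loc^{\max\{2,p\}}$, and $r_*\le\max\{2,p\}$ holds precisely when $\frac{2d}{d+1}\le p\le2+\frac2d$. Also, if $f$ is a solution, then $-f$ solves an equation of the same class. Hence Theorem~\ref{thm:criterion} implies Theorem~\ref{thm:range}.

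\begin{remark}[Scaling considerations]
For $p\neq2$, equation \eqref{eq:model} is invariant under
\begin{equation}\label{eq:scalings}
f\mapsto\nu^{\frac p{2-p}}f(t,\nu x,\nu v)\qquad\text{and}\qquad f\mapsto\nu^{\frac1{p-2}}f(\nu t,\nu x,v).
\end{equation}
The two entries in the definition of $r_*$ are the Lebesgue exponents whose norms these scalings preserve. The first has a parabolic counterpart; see \cite[Chapter V]{DiB} and \cite{BDGL}. The second concentrates in $(t,x)$ alone and is responsible for the upper bound on $p$.
\end{remark}

The gain of integrability behind Theorem~\ref{thm:criterion} is proved one level at a time. As in \cite{PP}, we compare with Kolmogorov's fundamental solution, but its diffusivity and its running time now depend on the level. Choosing the scale according to the level, and summing the resulting weak-type bounds by Maz'ya's truncation method, are known devices for Sobolev inequalities \cite{BCLS}. The summation loses nothing, which is why the endpoints are included. Analogous endpoint results are due to Fusco and Sbordone \cite{FS} for anisotropic functionals, and to Ciani, Henriques, Savchenko and Skrypnik for parabolic equations (see the account in \cite{BDGL}).

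H\"older continuity is posed as an open problem in \cite{DNZ}. For the parabolic $p$-Laplacian with measurable coefficients, bounded solutions are H\"older continuous for all $p$ \cite{DiB}. The kinetic analogue is false.

\begin{theorem}\label{thm:disc}
Suppose that $1<p<2$ and $d\ge1$, or that $p>2$ and $d\ge2$. There is a measurable, bounded, symmetric and uniformly elliptic matrix $\mathfrak a=\mathfrak a(t,x,v)$ such that \eqref{eq:main} with
\begin{equation}\label{eq:A}
A=(\mathfrak a\xi\cdot\xi)^{\frac{p-2}2}\mathfrak a\xi
\end{equation}
has a weak solution $0\le f\le1$ whose essential oscillation equals $1$ in every neighbourhood of some interior point. For $p<2$ the matrix is scalar, and for $p>2$ it is independent of $t$.
\end{theorem}

So for $d\ge2$, the assumptions \eqref{eq:growth} force bounded solutions to be continuous only when $p=2$. We do not decide continuity for $d=1$ and $p>2$, nor for the model equation \eqref{eq:model}. Bounded discontinuous solutions to a different class, doubly nonlinear parabolic equations with measurable coefficients, appear in \cite{DNL}.

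Section~\ref{sec:moll} contains the estimate at a single level, and Section~\ref{sec:energy} the energy estimate. They are combined in Section~\ref{sec:gain} and iterated in Section~\ref{sec:iter}. The unbounded and the discontinuous solutions are constructed in Sections~\ref{sec:unb} and~\ref{sec:disc}.

\subsection*{Notation}
We write $p'=p/(p-1)$ and
\[
\gamma:=\frac p{d(p+2)}.
\]
Balls $B_R\subset\R^d$ are centred at the origin, and $Q_R(t)$ is the slice of $Q_R$ at time $t$. Constants $C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d,p,\lambda,\Lambda$ and the exponents involved. In the examples they may also depend on the parameters fixed there. Differential inequalities are meant in the sense of distributions.

\section{Kinetic mollification at a single level}\label{sec:moll}

For $\kappa,s>0$, Kolmogorov's semigroup is
\[
P_sg(x,v)=\int_{\R^{2d}}g\bigl(x+sv+\sqrt{\kappa s^3}\,y,\ v+\sqrt{\kappa s}\,z\bigr)\,\Gamma(y,z)\dx(y,z),
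\]
where $\Gamma(y,z)=(\sqrt3/2\pi)^d\exp(-3|y-z/2|^2-|z|^2/4)$. It satisfies $\partial_sP_sg=(v\cdot\nabla_x+\kappa\Delta_v)P_sg$, preserves positivity and is a contraction on $L^\infty$. Moving derivatives onto $\Gamma$ and using Young's convolution inequality gives, for $1\le q\le\infty$,
\begin{equation}\label{eq:P}
\|P_sg\|_\infty\le C_0\kappa^{-d}s^{-2d}\|g\|_1,\qquad
\|\nabla_vP_sg\|_q\lesssim(\kappa s)^{-1/2}\|g\|_q .
\end{equation}

\begin{lemma}\label{lem:level}
On $\{t<0\}$, let $0\le w\in L^\infty$, $S_0\in L^{p'}$ and $S_1\in L^1$ vanish outside a bounded set. Assume that $\nabla_vw\in L^p$ and
\[
Yw\le\nabla_v\cdot S_0+S_1 .
\]
Put $M=\esssup_{t<0}\|w(t)\|_1$. Then, for every $h>0$,
\[
|\{w\ge h\}|\lesssim h^{-p}\bigl(Mh^{d(p-2)-1}\bigr)^\gamma
\Bigl(\|\nabla_vw\|_p^p+\|S_0\|_{p'}^{p'}+h\|S_1\|_1\Bigr).
\]
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $T,V>0$ and $\kappa=V^2/T$. For $0\le\psi\in C_c^\infty(\{t<0\})$ define
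\[
\varphi(t)=\int_0^TP_s[\psi(t+s)]\dx s .
\]
This function is smooth and nonnegative, vanishes near $t=0$, and satisfies
\[
-Y\varphi=\psi-P_T[\psi(\cdot+T)]+\kappa\Delta_v\varphi .
\]
It is an admissible test function because the data have bounded support. Thus
\[
\int w\psi\le\int w\,P_T[\psi(\cdot+T)]+\int(\kappa\nabla_vw-S_0)\cdot\nabla_v\varphi+\int S_1\varphi .
\]
We have $\|\varphi\|_\infty\le T\|\psi\|_\infty$, and \eqref{eq:P} gives $\|\nabla_v\varphi\|_q\lesssim(T/V)\|\psi\|_q$. Let $\psi$ approximate the indicator function of $E=\{w\ge h\}$, with $0\le\psi\le1$. We obtain
\[
h|E|\le\frac{C_0M}{(TV^2)^d}|E|+CV\|\nabla_vw\|_p|E|^{\frac1{p'}}+C\frac TV\|S_0\|_{p'}|E|^{\frac1p}+T\|S_1\|_1 .
\]
Now choose
\[
T=h^{2-p}V^p,\qquad V^{d(p+2)}=2C_0Mh^{d(p-2)-1}.
\]
Then $\kappa=(h/V)^{p-2}$ is the diffusivity of the $p$-Laplacian at slope $h/V$, and the first term on the right equals $h|E|/2$. Hence
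\[
|E|\lesssim\frac Vh\|\nabla_vw\|_p|E|^{\frac1{p'}}+\Bigl(\frac Vh\Bigr)^{p-1}\|S_0\|_{p'}|E|^{\frac1p}+\Bigl(\frac Vh\Bigr)^ph\|S_1\|_1 .
\]
Young's inequality and the value of $V^p$ complete the proof.
\end{proof}

\section{Weak solutions and energy estimate}\label{sec:energy}

\subsection{Weak solutions}
We use the energy class of \cite{DNZ}.

\begin{definition}
A function $f$ on an open subset of $\R^{1+2d}$ is a \emph{weak subsolution} to \eqref{eq:main} if, locally, $f\in L^\infty_tL^2_{x,v}\cap L^p$ and $\nabla_vf\in L^p$, and if $Yf\le\nabla_v\cdot A(t,x,v,f,\nabla_vf)$. Supersolutions and solutions are defined with $\ge$ and $=$.
\end{definition}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $f\in L^2_\loc\cap L^p_\loc$, $\nabla_vf\in L^p_\loc$ and $S\in L^{p'}_\loc$ satisfy $Yf\le\nabla_v\cdot S$. If $\Phi\in C^2(\R)$ is nondecreasing and $\Phi''$ is bounded, then
\[
Y\Phi(f)\le\nabla_v\cdot\bigl(\Phi'(f)S\bigr)-\Phi''(f)\,S\cdot\nabla_vf .
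\]
\end{lemma}

\begin{proof}
Assume first that $\Phi'$ is bounded. Mollification in $(t,x)$ alone commutes with $Y$ and $\nabla_v$. The mollified functions therefore satisfy $f_\varepsilon\in W^{1,p}_\loc$ and $Yf_\varepsilon\le\nabla_v\cdot S_\varepsilon$. For $0\le\varphi\in C_c^\infty$, the function $\Phi'(f_\varepsilon)\varphi\in L^\infty\cap W^{1,p}$ is an admissible test function. This proves the claim for $(f_\varepsilon,S_\varepsilon)$. We can pass to the limit since $f_\varepsilon$ and $\nabla_vf_\varepsilon$ converge in $L^p_\loc$ and $S_\varepsilon$ converges in $L^{p'}_\loc$.

In general, replace $\Phi'(s)$ by $\Phi'(n\tanh(s/n))$, keep the value $\Phi(0)$, and let $n\to\infty$. Dominated convergence applies because $f\in L^2_\loc\cap L^p_\loc$.
\end{proof}

Taking convex $\Phi$ with $\Phi'\to\mathbf 1_{(0,\infty)}$ boundedly, we see that the positive part of a subsolution is a subsolution when $A$ does not depend on $f$.

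For $m\ge2$ and $n\ge1$, define $\Phi_{m,n}$ by $\Phi_{m,n}(0)=\Phi_{m,n}'(0)=0$ and
\begin{equation}\label{eq:Phi}
\Phi_{m,n}''(s)=\min\{ns_+,1\}\,\min\{s_+,n\}^{m-2}.
\end{equation}
This is nondecreasing in $s$, so $0\le\Phi_{m,n}'(s)\le s_+\Phi_{m,n}''(s)$. As $n\to\infty$, we have $\Phi''_{m,n}\uparrow s^{m-2}\mathbf 1_{s>0}$ and $\Phi_{m,n}\uparrow s_+^m/(m(m-1))$.

\subsection{Energy estimate}
For $1\le\rho<R\le2$, a product of cutoffs in $t$, $x-tv$ and $v$ gives a smooth function $0\le\chi\le1$ on $\{t<0\}$ with
\begin{equation}\label{eq:cutoff}
\chi=1\text{ on }Q_\rho,\qquad \chi=0\text{ outside }Q_R,\qquad |Y\chi|+|\nabla_v\chi|\lesssim(R-\rho)^{-1}.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $f$ be a weak subsolution near $\overline{Q_2}$, let $k\in\R$ and put $u=(f-k)_+$. For $m\ge2$ and $1\le\rho<R\le2$,
\[
\esssup_t\int_{Q_\rho(t)}u^m+\int_{Q_\rho}u^{m-2}|\nabla_vu|^p\lesssim\frac1{(R-\rho)^p}\int_{Q_R}\bigl(u^m+u^{m+p-2}\bigr).
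\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} to $f-k$ with $\Phi=\Phi_{m,n}$, and test with $\chi^p$ up to time $\tau$. For a.e.\ $\tau<0$,
\begin{multline*}
\int\Phi(u)\chi^p\Big|_{t=\tau}+\lambda\int_{t<\tau}\Phi''(u)|\nabla_vu|^p\chi^p\\
\le p\int_{t<\tau}\Phi(u)|Y\chi|+p\Lambda\int_{t<\tau}u\,\Phi''(u)|\nabla_vu|^{p-1}\chi^{p-1}|\nabla_v\chi| .
\end{multline*}
By Young's inequality, the last term is at most half of the gradient term on the left plus $C\int\Phi''(u)u^p|\nabla_v\chi|^p$. Absorb, and let $n\to\infty$.
\end{proof}

\section{Gain of integrability}\label{sec:gain}

\begin{proposition}\label{prop:gain}
In the setting of Lemma~\ref{lem:energy}, let
\[
q=m+p-2+\gamma\bigl(m-d(p-2)\bigr).
\]
Then
\[
\int_{Q_\rho}u^q\lesssim\Bigl(\frac1{(R-\rho)^p}\int_{Q_R}\bigl(u^m+u^{m+p-2}\bigr)\Bigr)^{1+\gamma}.
\]
\end{proposition}

Note that $q>0$, since $m\ge2$ and $0<\gamma d<1$. For $m=2$ we recover the exponent $q=p\frac{4d+2}{d(p+2)}$ of \cite{DNZ}, now without any restriction on $p$.

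\begin{proof}
Put $\sigma=(\rho+R)/2$, $L=(R-\rho)^{-1}\ge1$ and $S=A(t,x,v,f,\nabla_vf)$. Let $\chi$ be the cutoff \eqref{eq:cutoff} for the radii $\rho<\sigma$. Fix a smooth nondecreasing $\Theta$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

\textbf{Step 1. One level.}
For $h>0$ let $w=h\chi\,\Theta(u/h)$. By Lemma~\ref{lem:chain}, $Yw\le\nabla_v\cdot S_0+S_1$ in $\{t<0\}$ with
\[
S_0=\chi\Theta'S,\qquad S_1=h\Theta\,Y\chi-\Theta'S\cdot\nabla_v\chi-h^{-1}\chi\Theta''S\cdot\nabla_vf .
\]
Here $\Theta$ and its derivatives are evaluated at $u/h$. Define
\[
D_h=\int_{Q_\sigma\cap\{h<u<2h\}}|\nabla_vu|^p,\qquad E_h=|Q_\sigma\cap\{u>h\}|,\qquad \mathcal E=\esssup_t\int_{Q_\sigma(t)}u^m .
\]
The factors $\Theta'$ and $\Theta''$ vanish outside $\{h<u<2h\}$. So \eqref{eq:growth} and Young's inequality give
\[
\|\nabla_vw\|_p^p+\|S_0\|_{p'}^{p'}+h\|S_1\|_1\lesssim D_h+L^p(h^2+h^p)E_h .
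\]
Furthermore, $\|w(t)\|_1\le h^{1-m}\mathcal E$, and $w=h$ on $Q_\rho\cap\{u\ge2h\}$. Lemma~\ref{lem:level} now yields
\[
h^q\,|Q_\rho\cap\{u\ge2h\}|\lesssim\mathcal E^\gamma\Bigl(h^{m-2}D_h+L^p\bigl(h^m+h^{m+p-2}\bigr)E_h\Bigr).
\]

\textbf{Step 2. Summation.}
Sum over $h=2^j$, $j\in\mathbb Z$. The layers $\{h<u<2h\}$ are disjoint, and the exponents $q$, $m$ and $m+p-2$ are positive. Therefore
\[
\int_{Q_\rho}u^q\lesssim\mathcal E^\gamma\int_{Q_\sigma}\Bigl(u^{m-2}|\nabla_vu|^p+L^p\bigl(u^m+u^{m+p-2}\bigr)\Bigr).
\]
It remains to apply Lemma~\ref{lem:energy} with the radii $\sigma<R$.
\end{proof}

\section{Local boundedness of subsolutions}\label{sec:iter}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
\textbf{Step 1. Exponents.}
Let $m=\min\{r,r+2-p\}$. Then $m\ge2$ and $\max\{m,m+p-2\}=r$. The exponent of Proposition~\ref{prop:gain} satisfies
\[
q-r=\gamma(r-r_*)\ge0 .
\]
For $p\ge2$ this is immediate from $m=r+2-p$. For $p\le2$ it follows from $m=r$ and $\gamma^{-1}-d=2d/p$.

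\textbf{Step 2. De Giorgi iteration.}
For $n\ge0$ set
\[
R_n=1+2^{-n},\quad k_n=K(2-2^{-n}),\quad u_n=(f-k_n)_+,\quad I_n=K^{r_*-r}\int_{Q_{R_n}}u_n^r .
\]
Let $u=(f-\frac12(k_n+k_{n+1}))_+$, so that $u_{n+1}\le u\le u_n$. Where $u>0$, we have $u_n\ge K2^{-n-2}\ge2^{-n-2}$. Where $u_{n+1}>0$, we have $u\ge K2^{-n-2}$. Consequently,
\[
u^m+u^{m+p-2}\lesssim2^{n|p-2|}u_n^r,\qquad u_{n+1}^r\le\bigl(2^{n+2}/K\bigr)^{q-r}u^q .
\]
Apply Proposition~\ref{prop:gain} with the radii $R_{n+1}<R_n$. By Step 1 the powers of $K$ cancel, and we find
\[
I_{n+1}\le C^{n+1}I_n^{1+\gamma}
\]
for some $C>1$. If $I_0\le\varepsilon_0:=C^{-1/\gamma-1/\gamma^2}$, induction gives $I_n\le C^{-n/\gamma}\varepsilon_0\to0$. Thus $f\le2K$ a.e.\ in $Q_1$.

\textbf{Step 3. Conclusion.}
If $f_+\in L^r(Q_2)$, then $\int_{Q_2}(f-K)_+^r\to0$ as $K\to\infty$, whereas $K^{r-r_*}\ge1$. So the smallness condition holds for large $K$, even when $r=r_*$. Finally, the changes of variables
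\[
(t,x,v)\mapsto(t_0+\rho^pt,\ x_0+\rho^{1+p}x+\rho^ptv_0,\ v_0+\rho v)
\]
preserve the class \eqref{eq:main}--\eqref{eq:growth}. Every point of the domain lies in the image of $Q_1$ under such a map for which the image of $\overline{Q_2}$ is still in the domain.
\end{proof}

\section{Unbounded solutions}\label{sec:unb}

We prove Theorem~\ref{thm:criterion}(2). Each example is modelled on one of the scalings \eqref{eq:scalings}.

\subsection{The case $p>2+\frac2d$}
The singular set will be $\{t=0,\ x=0\}$, in the spirit of the anisotropic counterexamples of Giaquinta \cite{G} and Marcellini. Let $\alpha=1/(p-2)$ and $\varrho=(t^2+|x|^2)^{1/2}$. We prescribe
\[
f=\partial_{v_1}f=\varrho^{-\alpha}\qquad\text{on }\{v_1=0,\ \varrho>0\}.
\]
Where $\nabla_vf\ne0$, equation \eqref{eq:model} is analytic, and the coefficient of $\partial_{v_1}^2f$ is
\[
|\nabla_vf|^{p-2}+(p-2)|\nabla_vf|^{p-4}(\partial_{v_1}f)^2>0 .
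\]
The Cauchy--Kovalevskaya theorem thus gives a unique analytic solution germ at each point $(t,x,0)$ with $\varrho>0$. Write it as $\sum_\beta c_\beta(t,x)v^\beta$.

By uniqueness, the coefficients $c_\beta$ are well defined and analytic on $\{\varrho>0\}$. The second scaling in \eqref{eq:scalings} preserves the equation and the data, so each $c_\beta$ is homogeneous of degree $-\alpha$. The sphere $\{\varrho=1\}$ is compact. Hence there is $\delta>0$ such that the series converges to an analytic solution on $\{\varrho>0\}\times B_\delta$, with
\[
f\approx\varrho^{-\alpha},\qquad|\nabla_vf|\approx\varrho^{-\alpha}.
\]

The assumption $p>2+\frac2d$ is equivalent to $2\alpha<d$, and also to $p\alpha<d+1$. So $f$ lies locally in the energy class on $\R^{1+d}\times B_\delta$. Multiplying a test function by a cutoff in $(t,x)$ that removes $\{\varrho<\varepsilon\}$ produces an error $O(\varepsilon^{d-\alpha})$, which tends to zero. Thus $f$ is a positive weak solution on $\R^{1+d}\times B_\delta$. It is not locally bounded, and it belongs to $L^r_\loc$ exactly when $r<(d+1)/\alpha=r_*$.

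\subsection{Solutions between barriers}
The remaining examples are solutions trapped by explicit barriers. In this subsection, $A=A(t,x,v,\xi)$ satisfies \eqref{eq:growth} and is monotone in $\xi$.

Let $R\ge2$, $D=B_{3R}\times B_R$ and $\U_T=(0,T)\times D$ for $0<T\le1$. We call a weak sub- or supersolution $g$ in $\U_T$ \emph{admissible} if $g\in(L^2\cap L^p)(\U_T)$, $\nabla_vg\in L^p(\U_T)$, and $g(t)$ converges in $L^2(D)$ to a limit $g(0)$ as $t\downarrow0$.

\begin{proposition}\label{prop:barrier}
Let $f_0\in L^2(D)$ and $b\in C^1(\overline{B_R})$. There is a weak solution $f$ in $\U_1$ with the following property. If $g$ is an admissible subsolution in some $\U_T$ and $g\le b(v)$ for $|v|>R-1$, then, for $m\ge2$ and a.e.\ $t<T$,
\[
\int_{B_R\times B_R}(g-f)_+^m(t)\le3\int_D(g(0)-f_0)_+^m .
\]
If $g$ is an admissible supersolution and $g\ge b(v)$ for $|v|>R-1$, the same holds with $(f-g)_+$ and $(f_0-g(0))_+$.
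\end{proposition}

\begin{proof}
The existence part is the monotonicity method of \cite[Chapter 2]{L}. We give the details needed for the transport term.

\textbf{Step 1. Approximation.}
Regard $B_{3R}$ as a subset of the torus $\mathbb T=(\R/6R\mathbb Z)^d$. Extend $f_0$ by zero and $A$ by $|\xi|^{p-2}\xi$. We look for $f=b+u$ on $(0,1)\times\mathbb T\times B_R$ with $u(0)=u_0:=f_0-b$. The field $\tilde A(\xi)=A(t,x,v,\nabla b+\xi)$ is monotone and satisfies
\[
\tilde A(\xi)\cdot\xi\ge c|\xi|^p-C,\qquad|\tilde A(\xi)|\le C(1+|\xi|^{p-1}).
\]
Take an $L^2$-orthonormal sequence $e_j\in C_c^\infty(\mathbb T\times B_R)$ whose span is $C^1$-dense in $C_c^\infty(\mathbb T\times B_R)$. Let $u_n$ be the Galerkin approximations of $Yu=\nabla_v\cdot\tilde A(\nabla_vu)$, starting from the projections of $u_0$. Since $v\cdot\nabla_x$ is skew-symmetric,
\begin{equation}\label{eq:galerkin}
\tfrac12\|u_n(t)\|_2^2+\int_0^t\!\!\int\tilde A(\nabla_vu_n)\cdot\nabla_vu_n=\tfrac12\|u_n(0)\|_2^2 .
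\end{equation}
So the $u_n$ exist on $[0,1]$ and are bounded in $L^\infty_tL^2_{x,v}\cap L^p_{t,x}W^{1,p}_0(B_R)$. Moreover, the functions $t\mapsto(u_n(t),e_j)$ are equicontinuous for each $j$.

Along a subsequence, $u_n\rightharpoonup u$ in $L^p_{t,x}W_0^{1,p}$, $u_n(t)\rightharpoonup u(t)$ in $L^2$ for all $t$, and $\tilde A(\nabla_vu_n)\rightharpoonup S$ in $L^{p'}$. The limit is weakly continuous in $L^2$ and solves $Yu=\nabla_v\cdot S$ with $u(0)=u_0$. By \eqref{eq:galerkin}, $\|u(t)\|_2^2\le\|u_0\|_2^2+Ct$. Hence $u(t)\to u_0$ strongly as $t\downarrow0$.

\textbf{Step 2. Identification of the flux.}
Extending $u$ and $S$ by zero in time, we have
\[
Yu=\nabla_v\cdot S+\delta_{t=0}\,u(0)-\delta_{t=1}\,u(1).
\]
Let $J_\varepsilon$ be the product of even mollifiers in $t$ and in $x$. The function $J_\varepsilon^2u$ is smooth in $(t,x)$ with values in $L^2\cap W_0^{1,p}(B_R)$, so we may test with it. The transport term vanishes. By weak continuity, $(u(i),J_\varepsilon^2u(i))\to\frac12\|u(i)\|_2^2$ for $i=0,1$. Together with \eqref{eq:galerkin}, this gives
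\[
\iint S\cdot\nabla_vu=\tfrac12\|u(0)\|_2^2-\tfrac12\|u(1)\|_2^2\ge\limsup_{n\to\infty}\iint\tilde A(\nabla_vu_n)\cdot\nabla_vu_n .
\]
By monotonicity, $\iint(S-\tilde A(\xi))\cdot(\nabla_vu-\xi)\ge0$ for every vector field $\xi\in L^p$. Minty's argument now gives $S=\tilde A(\nabla_vu)$, so $f=b+u$ is a weak solution.

\textbf{Step 3. Comparison.}
Let $g$ be a subsolution as in the statement. Put $z=g-f$ and $S'=A(\nabla_vg)-A(\nabla_vf)$, so that $S'\cdot\nabla_vz\ge0$. With $\Phi=\Phi_{m,n}$ from \eqref{eq:Phi}, Lemma~\ref{lem:chain} gives
\[
Y\Phi(z)\le\nabla_v\cdot(\Phi'(z)S').
\]
Test this between two times $0<\tau<t$ with the Lipschitz function $\chi\sigma_j$, where
\[
\chi=(3R-|x|-Rt)_+,\qquad\sigma_j=\min\bigl\{1,(j(R-|v|)-1)_+\bigr\},\qquad j\ge2.
\]
Note that $Y\chi\le0$ for $|v|<R$. On the support of $\nabla\sigma_j$ we have $z_+\le|u|$, and hence
\[
\Phi'(z)|\nabla\sigma_j|\le C_n\frac{|u|}{R-|v|}.
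\]
The right-hand side is in $L^p$ by Hardy's inequality. The flux term therefore tends to zero as $j\to\infty$, and $\int\Phi(z(t))\chi(t)\le\int\Phi(z(\tau))\chi(\tau)$ for a.e.\ $\tau<t$. Let $\tau\downarrow0$ and then $n\to\infty$. The claim follows since $\chi\le3R$ everywhere and $\chi\ge R$ for $|x|<R$. Supersolutions are treated in the same way.
\end{proof}

\subsection{The case $1<p<\frac{2d}{d+1}$}
We use a phase-space version of the classical singular solution to the parabolic $p$-Laplace equation (see \cite{BDGL}). Let $a=p/(2-p)$, so that $a<d$, and set
\[
F(x,v)=\bigl(|x|^{p'}+|v|^{p'}\bigr)^{-\frac{p-1}{2-p}} .
\]
This function is homogeneous of degree $-a$. Since $(a+1)p=2a<2d$, we have $F\in L^2_\loc$ and $\nabla_vF\in L^p_\loc$. Away from the origin, direct computation gives
\[
|\nabla_vF|^{p-2}\nabla_vF=-a^{p-1}Fv,\qquad v\cdot\nabla_vF\le0,\qquad|v\cdot\nabla_xF|\le aF .
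\]
In particular, $\nabla_v\cdot(|\nabla_vF|^{p-2}\nabla_vF)\ge-da^{p-1}F$.

Let $\phi(t)=Ke^{-(a+1)t}$, with $K$ so large that $\phi^{2-p}\ge da^{p-1}$ on $[0,1]$. Then $g=\phi F-K$ satisfies
\[
Yg\le-\phi F\le-da^{p-1}\phi^{p-1}F\le\nabla_v\cdot(|\nabla_vg|^{p-2}\nabla_vg)
\]
for $0<t<1$ and $(x,v)\ne0$. Cutting out the ball $|(x,v)|<\varepsilon$ produces an error $O(\varepsilon^{2d-a})$. So $g$ is an admissible subsolution to \eqref{eq:model}, and $g\le0$ for $|v|>1$.

Apply Proposition~\ref{prop:barrier} with $R=2$, $b=0$ and $f_0=g(0)_+$. Comparison with the subsolutions $g$ and $0$ gives $f\ge g_+$ in $(0,1)\times B_2\times B_2$. Thus $f$ is nonnegative and not locally bounded there. Since $f_0\in L^r$ for $r<2d/a=r_*$, comparison with the supersolution $0$ gives $f\in L^\infty_tL^r_{x,v}$ on this set for $2\le r<r_*$. This completes the proof of Theorem~\ref{thm:criterion}. \qed

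\section{Discontinuous solutions}\label{sec:disc}

We prove Theorem~\ref{thm:disc}. The field \eqref{eq:A} is the gradient of the convex function $\frac1p(\mathfrak a\xi\cdot\xi)^{p/2}$. It is therefore monotone, and it is odd in $\xi$. Both examples come from a single subsolution and its mirror image.

\begin{lemma}\label{lem:reflect}
Let $A$ be given by \eqref{eq:A} with $\mathfrak a(t,-x,-v)=\mathfrak a(t,x,v)$. Let $0<t_0<1$, let $0\le w\le1$ be an admissible subsolution in $\U_T$ for every $T<t_0$, and put $\tilde w(t,x,v)=w(t,-x,-v)$. Assume that
\begin{enumerate}
\item $w\tilde w=0$;
\item $w\le b\le1-\tilde w$ for $|v|>R-1$, for some $b\in C^1(\overline{B_R};[0,1])$;
\item $w$ has essential supremum $1$ on $\mathcal N\cap\{t<t_0\}$ for every neighbourhood $\mathcal N$ of $(t_0,0,0)$.
\end{enumerate}
Then there is a weak solution $0\le f\le1$ in $(0,1)\times B_R\times B_R$ whose essential oscillation is $1$ in every neighbourhood of $(t_0,0,0)$.
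\end{lemma}

\begin{proof}
The reflection $(x,v)\mapsto(-x,-v)$ preserves the equation, so $1-\tilde w$ is a supersolution. By (1), $w\le1-\tilde w$. Take $f$ from Proposition~\ref{prop:barrier} with $f_0=w(0)$. Comparison with constants gives $0\le f\le1$. Comparison with the two barriers gives $w\le f\le1-\tilde w$ for $t<t_0$. Now use (3).
\end{proof}

\subsection{The case $p>2$, $d\ge2$}
We build a stationary supersolution on $\{x_1>0\}$ that vanishes on $\{v=0\}$ and blows up as $x_1\downarrow0$ when $v\ne0$. The flux runs mostly along the level sets in $v$, which requires $d\ge2$.

\textbf{Step 1. The flux.}
Let $\alpha=1/(p-2)$, $\beta=(p+1)\alpha$ and $\delta=\frac1{2(\beta+d+1)}$. Define
\[
N(v)=|v|+\tfrac12v_1,\qquad G=N^\beta,\qquad
Z=\frac{|v|}{d-1}\bigl(Ne_1-(\partial_1N)v\bigr)+\delta|v|v .
\]
Since $v\cdot\nabla N=N$, we have $Z\cdot\nabla G=\beta\delta|v|G$. Also,
\[
\nabla\cdot Z=-v_1-\frac{|v|}2\,\frac{d-v_1^2/|v|^2}{d-1}+\delta(d+1)|v|\le-v_1-\frac{|v|}2+\delta(d+1)|v| .
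\]
The field $S=\alpha GZ$ is homogeneous of degree $\beta+2=(\beta-1)(p-1)$ and belongs to $C^1(\R^d)$. By the choice of $\delta$,
\begin{equation}\label{eq:S}
\nabla\cdot S\le-\alpha v_1G,\qquad S\cdot\nabla G>0\quad\text{for }v\ne0 .
\end{equation}

\textbf{Step 2. The coefficient.}
For $v\ne0$ put $\xi=\nabla G$ and $\eta=(S\cdot\xi)^{\frac{2-p}p}S$. Both are homogeneous of degree $\beta-1$, and $\eta\cdot\xi=(S\cdot\xi)^{2/p}>0$. The matrix
\[
a(v)=\frac{\eta\otimes\eta}{\eta\cdot\xi}+\mathrm{Id}-\frac{\xi\otimes\xi}{|\xi|^2}
\]
is symmetric, positive definite, continuous for $v\ne0$ and homogeneous of degree zero. Hence it is bounded and uniformly elliptic. From $a\xi=\eta$ we get $(a\xi\cdot\xi)^{\frac{p-2}2}a\xi=S$. We set $\mathfrak a(x,v)=a(\operatorname{sgn}(x_1)\,v)$.

\textbf{Step 3. The barrier.}
For $x_1>0$ let
\[
U=x_1^{-\alpha}G(v)=\bigl(N(v)^{p+1}/x_1\bigr)^\alpha .
\]
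By \eqref{eq:S} and $\alpha(p-1)=\alpha+1$,
\[
YU=-\alpha v_1x_1^{-\alpha-1}G\ge x_1^{-\alpha-1}\nabla\cdot S=\nabla_v\cdot A(\nabla_vU).
\]
So $w=(1-U)_+$ is a subsolution in $\{x_1>0\}$. Extend it by zero to $x_1\le0$.

On the support of $w$ we have $|v|\le2x_1^{1/(p+1)}$ and $|\nabla_vw|\lesssim x_1^{-1/(p+1)}$. Thus $\nabla_vw\in L^p_\loc$. Cutting out the slab $0<x_1<\varepsilon$ produces an error $O(\varepsilon^{(d+1)/(p+1)})$, so $w$ is a subsolution in the whole space.

Take $R=10$, $b=0$ and $t_0=\frac12$ in Lemma~\ref{lem:reflect}. Condition (1) is clear. Condition (2) holds because $w=0$ for $|x|<30$ and $|v|>9$. Condition (3) holds because $w$ is continuous in $\{x_1>0\}$ and equals $1$ there when $v=0$. This proves Theorem~\ref{thm:disc} for $p>2$.

\subsection{The case $1<p<2$}
It suffices to treat $d=1$ with $A=a(t,x,v)|\xi|^{p-2}\xi$. Indeed, a solution in the variables $(t,x_1,v_1)$ is a solution in every dimension, with $\mathfrak a=a^{2/p}\,\mathrm{Id}$. We build a solution on $\{v>0\}$ that blows up as $v\downarrow0$, but tends to zero as $(t,x)\to(\frac12,0)$ for each fixed $v$.

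\textbf{Step 1. Reduction to a profile.}
Let $\mu=1/(2-p)>1$ and $n=2(\mu-1)>0$. Then $\mu(p-1)=\mu-1$ and $(n+2)(p-1)=n$. For $s=\frac12-t>0$ and $v>0$, consider
\[
U=s^\mu v^{-n-1}F(\zeta),\qquad\zeta=\frac x{sv},
\]
with $F\in C^1(\R)$. Then
\begin{align*}
YU&=s^{\mu-1}v^{-n-1}\,\mathcal LF(\zeta),&\mathcal LF&:=(1+\zeta)F'-\mu F,\\
\partial_vU&=-s^\mu v^{-n-2}\,\mathcal MF(\zeta),&\mathcal MF&:=(n+1)F+\zeta F'.
\end{align*}
Define
\[
H(\zeta)=\int_0^1\tau^{n-1}\mathcal LF(\tau\zeta)\dx\tau .
\]
It satisfies $nH+\zeta H'=\mathcal LF$, where the term $\zeta H'$ is read as zero at $\zeta=0$. Therefore
\[
YU=\partial_v\bigl(-s^{\mu-1}v^{-n}H(\zeta)\bigr).
\]
Suppose that
\begin{equation}\label{eq:profile}
F\approx(1+|\zeta|)^\mu,\qquad\mathcal MF\approx(1+|\zeta|)^\mu,\qquad H\approx(1+|\zeta|)^{\mu-1}.
\end{equation}
Then $a(\zeta):=H/(\mathcal MF)^{p-1}$ lies between two positive constants, and
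\[
YU=\partial_v\bigl(a(\zeta)|\partial_vU|^{p-2}\partial_vU\bigr).
\]

\textbf{Step 2. The profile.}
Fix $M>\mu+n(n+1+\mu)$. Let $F=F_1+F_2$, where
\[
F_1(\zeta)=\begin{cases}\bigl(1+\frac{M\zeta}\mu\bigr)^\mu,&\zeta\ge0,\\[2pt]
\bigl(1-\frac{M\zeta}{n+1}\bigr)^{-n-1},&\zeta\le0,\end{cases}
\qquad F_2(\zeta)=(-\zeta-2)_+^\mu .
\]
Both functions are $C^1$. Write $H=H_1+H_2$ accordingly.

For $\zeta\ge0$ we have $F_2=0$ and $\mathcal LF_1=(M-\mu)(1+M\zeta/\mu)^{\mu-1}$. So \eqref{eq:profile} holds on this half-line.

For $\zeta<0$ put $\sigma=-M\zeta/(n+1)>0$. Then
\begin{align*}
\mathcal MF_1&=(n+1)(1+\sigma)^{-n-2},\\
H_1&=\sigma^{-n}\int_0^\sigma\frac{\tau^{n-1}}{(1+\tau)^{n+2}}\bigl[M-\mu-(n+1+\mu)\tau\bigr]\dx\tau .
\end{align*}
The integrand changes sign once, from positive to negative. Its integral over $(0,\infty)$ equals
\[
\frac{M-\mu}{n(n+1)}-\frac{n+1+\mu}{n+1}>0 .
\]
Hence $F_1$, $\mathcal MF_1$ and $H_1$ are positive and bounded on $(-\infty,0]$.

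Next, $\mathcal LF_2=\mu(-\zeta-2)_+^{\mu-1}$ and $\zeta F_2'\ge0$. So $F_2$, $\mathcal MF_2$ and $H_2$ are nonnegative, and as $\zeta\to-\infty$ they are comparable to $|\zeta|^\mu$, $|\zeta|^\mu$ and $|\zeta|^{\mu-1}$, respectively. By continuity, \eqref{eq:profile} holds on all of $\R$.

\textbf{Step 3. The barrier.}
Use the coefficient $a(x/(sv))$ for $t<\frac12$ and $v\ne0$, and the coefficient $1$ elsewhere. It is invariant under $(x,v)\mapsto(-x,-v)$. Since $n+1=p\mu$, \eqref{eq:profile} gives
\begin{equation}\label{eq:U}
U\approx\Bigl(\frac{sv+|x|}{v^{p+1}}\Bigr)^\mu .
\end{equation}
For $t<\frac12$, let $w=(1-U)_+$ if $v>0$ and $w=0$ if $v\le0$. By \eqref{eq:U}, $w$ vanishes near $\{v=0\}$, uniformly for $t\le T<\frac12$. It is therefore a Lipschitz subsolution in $\U_T$ for every $T<\frac12$.

In Lemma~\ref{lem:reflect}, take $R=2$, $t_0=\frac12$, and a smooth $b$ with values in $[0,1]$ that equals $0$ for $v\le-1$ and $1$ for $v\ge1$. Conditions (1) and (2) hold because $w=0$ for $v\le0$. By \eqref{eq:U}, $w\to1$ as $(s,x)\to(0,0)$, locally uniformly in $v>0$, which gives (3). This completes the proof of Theorem~\ref{thm:disc}. \qed

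\end{document}
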